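# A short proof of the canonical forms of multi-dimensional averaged Poisson brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maltsev proved that a multi-dimensional Whitham-averaged Poisson bracket without annihilators can be made canonical by a change of variables of hydrodynamic type. We give a short proof that uses only integration by parts and the Poincaré lemma for 1-forms on a box. The Jacobi identity says that a certain density in two extra independent variables is a null Lagrangian. An induction on the number of variables writes this density as a divergence, and the change of variables is read off from it. We also prove Maltsev's pseudo-canonical form for brackets with annihilators, correcting one step of the original argument.

## 1. Results

Let $S=(S^1,\dots,S^m)$ and $U=(U^1,\dots,U^{m+s})$ be fields on $\mathbb R^d$. Subscripts $p,r$ on fields and test functions denote derivatives, $D_p$ is the total derivative, and $k^\alpha_p=S^\alpha_p$. Repeated indices are summed.

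An expression has *degree 0* if it is a smooth function of $(k,U)$. It has *degree 1* if it is a linear combination of the $S^\alpha_{pr}$ and $U^i_p$ with coefficients of degree 0. An operator $a^pD_p+b$ has degree 1 if the $a^p$ have degree 0 and $b$ has degree 1.

The averaged brackets of [1–3] are Poisson brackets of the form

$$
\begin{gathered}
\{S^\alpha(x),S^\beta(y)\}=0,\qquad
\{S^\alpha(x),U^i(y)\}=\omega^{\alpha i}(k,U)\,\delta(x-y),\\
\{U^i(x),U^j(y)\}=K^{ij}\delta(x-y),
\end{gathered}\tag{1}
$$

where $\operatorname{rank}\omega=m$ and $K$ is an operator of degree 1 acting in $x$. A *hydrodynamic change of variables* keeps $S$ and replaces $U$ by functions of $(k,U)$, invertibly for each $k$. Fields $(S,Q)$ are *canonical* if

$$
\{S^\alpha(x),S^\beta(y)\}=0,\qquad \{S^\alpha(x),Q_\beta(y)\}=\delta^\alpha_\beta\,\delta(x-y),\tag{2}
$$

and $\{Q_\alpha(x),Q_\beta(y)\}=0$.

A *box* is a product of open intervals, possibly unbounded. The main theorem below therefore covers both locally and globally defined coefficients.

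**Theorem 1** ([1, Theorem 2.1]). *Consider a Poisson bracket given by (2) and*

$$
\{Q_\alpha(x),Q_\beta(y)\}=J_{\alpha\beta}\,\delta(x-y),\qquad
J_{\alpha\beta}=\Omega^p_{\alpha\beta}(k)D_p+\Gamma^{pr}_{\alpha\beta\gamma}(k)S^\gamma_{pr},
$$

*with coefficients smooth on a box. There are smooth functions $q_\alpha(k)$ on the same box such that $(S,\,Q-q(k))$ are canonical.*

**Theorem 2** ([1, Theorem 2.1′]). *If $s=0$, every bracket (1) can locally be made canonical by a hydrodynamic change of variables.*

**Theorem 3** ([1, Theorem 3.1]). *Suppose that a bracket (1) admits functions $N^1,\dots,N^s$ of $(k,U)$, with $\operatorname{rank}\partial N/\partial U=s$, such that:*

- *(a) $\{S^\alpha(x),N^l(y)\}=0$;*
- *(b) each $\int N^l\,dx$ is an annihilator (Casimir);*
- *(c) $\{N(x),N(y)\}=g^pD_p\,\delta(x-y)$, where the $s\times s$ matrices $g^p$ are constant and at least one is invertible.*

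*Then there is locally a hydrodynamic change $U\mapsto(Q,\bar N)$ such that $(S,Q)$ are canonical, $\bar N$ commutes with $S$ and $Q$, and $\{\bar N(x),\bar N(y)\}=g^pD_p\,\delta(x-y)$.*

In [1], Theorem 3 is stated for averaged brackets with "annihilators of the physical form" and a "simple non-degenerate annihilator part". The appendix checks that these satisfy the hypotheses above.

### Previous work

The three theorems are due to Maltsev. Theorem 2 was stated, with an idea of the proof, in [2]. The only detailed proof I know is in [1]. It obtains Theorem 1 in three stages:

1. A long index computation classifies the divergence-free vector fields of degree 1 ([1, Lemma 2.1]).
2. This classification, a homotopy formula and the general theorem that null Lagrangians are divergences give a Lagrangian $h(k)$ for every closed 1-form of degree 1 ([1, Lemma 2.2]).
3. Another homotopy gives a primitive of $J$ that contains undifferentiated $S$. Stage 2 is used to remove this dependence.

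The difficulty is that $q$ must depend on $k$ alone. Exactness of the variational complex [5] does not give this. Its invariant version [6] allows primitives of unrestricted order.

### What is new

We prove Theorem 1 from a single lemma on null Lagrangians (Sections 2 and 3). The statement of that lemma is implicit in Maltsev's stage 2, where it rests on stage 1. What is new is its direct proof by induction and the one-step reduction of Theorem 1 to it. The classification in stage 1, the general theorem on null Lagrangians and the correction in stage 3 are all avoided.

Two familiar ideas are used. One is the Volterra–Vainberg formula for a Lagrangian (see [5]), which we verify in one line. The other is the use of extra independent variables to represent a closed form on a space of fields, as in Wess–Zumino–Novikov terms [4].

Section 4, Step 1 of Section 5 and the appendix follow [1], and are proved here so that no result of [1] is assumed. Steps 2 and 3 of Section 5 replace an inference in [1] that fails in general. A counterexample to that inference follows the proof.

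### Conventions

Subtracting a linear function from $S$, we may assume that the box contains $k=0$. Write $\partial_z$ for the derivative along the variation $\delta S=z$, with other fields and test functions fixed. For a differential expression $F$, define the operator $F'$ by $F'z=\partial_zF$.

A star denotes the formal adjoint, $E=\delta/\delta S$ is the Euler–Lagrange operator, and $e_\alpha$ is the standard basis of $\mathbb R^m$. We put $Q_v=\int v\cdot Q\,dx$ and $N_\phi=\int\phi\cdot N\,dx$. By (2),

$$
\{F,Q_z\}=\partial_zF\qquad\text{if $F$ depends only on $S$.}\tag{3}
$$

All identities are local, so test functions may be supported where the fields stay in the given box.

## 2. A lemma on null Lagrangians

**Lemma.** *Let $L=M^{ab}_\alpha(\nabla S)\,S^\alpha_{ab}$ be an expression in $n$ independent variables, with coefficients smooth on a box. If $E(L)=0$, then $L=D_aP^a(\nabla S)$ for some smooth functions $P^a$ on that box.*

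*Proof.* Call expressions of the form $D_aP^a(\nabla S)$ *trivial*. They have degree 1 and are killed by $E$, so we may subtract them from $L$.

We use induction on $n$. For $n=0$ we have $L=0$. For $n\ge1$, put $t=x^n$, $u=S_t$ and $k=(S_1,\dots,S_{n-1})$, and let $p,r<n$. Write

$$
L=B_\alpha u^\alpha_t+B^p_\alpha u^\alpha_p+M^{pr}_\alpha S^\alpha_{pr}.
$$

The hypothesis is

$$
D_t^2B_\alpha+D_tD_pB^p_\alpha+D_pD_rM^{pr}_\alpha
-D_t\frac{\partial L}{\partial u^\alpha}-D_p\frac{\partial L}{\partial k^\alpha_p}=0.\tag{4}
$$

We read off three coefficients of (4) in turn.

- The coefficient of $u^\beta_{tt}$ is $\partial B_\alpha/\partial u^\beta-\partial B_\beta/\partial u^\alpha$. Hence $B_\alpha=\partial b/\partial u^\alpha$ for some $b(k,u)$. Subtracting $D_tb$ makes $B_\alpha=0$.
- Now the coefficient of $u^\beta_{tp}$ is $\partial B^p_\alpha/\partial u^\beta-\partial B^p_\beta/\partial u^\alpha$. Hence $B^p_\alpha=\partial b^p/\partial u^\alpha$ for some $b^p(k,u)$. Subtracting $D_pb^p$ makes $B^p_\alpha=0$ and keeps $B_\alpha=0$.
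- Now the coefficient of $u^\beta_t$ is $-\partial^2L/\partial u^\alpha\partial u^\beta$. Hence $L$ is affine in $u$.

Thus $L=L_0+u\cdot A$, where $L_0$ and the $A_\alpha$ are expressions of degree 1 in $n-1$ variables. Since $D_tA=A'u$, the hypothesis becomes

$$
E(L_0)+(A'^*-A')u=0 .
$$

At fixed $t$, the functions $S$ and $u$ can be chosen independently. So $E(L_0)=0$ and $A'^*=A'$. As $A$ contains no undifferentiated $S$, we also get

$$
E(A_\alpha)=A'^*e_\alpha=A'e_\alpha=0 .
$$

By induction, $L_0$ is trivial and $A_\alpha=-D_pP^p_\alpha(k)$.

Put $h(k)=\int_0^1k^\alpha_pP^p_\alpha(\lambda k)\,d\lambda$. The integrand differs from $S\cdot A[\lambda S]$ by a divergence. Using $A'^*=A'$, we find

$$
E(h)=\int_0^1\big(A[\lambda S]+\lambda A'[\lambda S]^*S\big)\,d\lambda
=\int_0^1\frac{d}{d\lambda}\big(\lambda A[\lambda S]\big)\,d\lambda=A .
$$

Therefore $u\cdot A=D_th-D_p\big(u^\alpha\,\partial h/\partial k^\alpha_p\big)$ is trivial too. ∎

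## 3. Proof of Theorem 1

We have $\{Q_v,Q_w\}=\int v\cdot Jw\,dx$ and $J^*=-J$. By (3), the Jacobi identity for $Q_v,Q_w,Q_z$ is

$$
\int\big(v\cdot(\partial_zJ)w+w\cdot(\partial_vJ)z+z\cdot(\partial_wJ)v\big)\,dx=0.\tag{5}
$$

By locality, it suffices that $z$ has compact support.

Let $S$ depend on two more variables $\sigma,\tau$. Put $v=S_\sigma$, $w=S_\tau$ and

$$
L=S_\sigma\cdot JS_\tau .
$$

This is an expression of degree 1 in $d+2$ variables. Vary $S$ by a compactly supported $z(x,\sigma,\tau)$. The variation of $\int L$, with integrals over all $d+2$ variables, is

$$
\int\big(z_\sigma\cdot Jw-z_\tau\cdot Jv+v\cdot(\partial_zJ)w\big)
=\int\big(-z\cdot(\partial_vJ)w+z\cdot(\partial_wJ)v+v\cdot(\partial_zJ)w\big),
$$

because the two terms $z\cdot JS_{\sigma\tau}$ cancel. Since $\partial_vJ$ is skew-adjoint, this vanishes by (5). So $E(L)=0$, and the Lemma gives

$$
L=D_\sigma F+D_\tau H+D_pP^p,\tag{6}
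$$

where $F,H,P^p$ are functions of $(k,v,w)$.

Since $S_{\sigma\tau}$ does not occur in $L$, we have $\partial F/\partial w^\alpha=-\partial H/\partial v^\alpha$. Define

$$
q_\alpha(k)=\frac{\partial H}{\partial v^\alpha}(k,0,0).
$$

Evaluate (6) on $S(x)+\sigma v(x)+\tau w(x)$ at $\sigma=\tau=0$, for test functions $v,w$:

$$
v\cdot Jw=\frac{\partial F}{\partial k^\beta_p}v^\beta_p+\frac{\partial H}{\partial k^\beta_p}w^\beta_p+D_pP^p .
$$

Replace $v,w$ by $\lambda v,\mu w$, apply $\partial_\lambda\partial_\mu$ at $\lambda=\mu=0$, and integrate over $x$. The result is

$$
\int v\cdot Jw\,dx=\int(v\cdot q'w-w\cdot q'v)\,dx .
$$

By (3), the left side minus the right side is $\{(Q-q)_v,(Q-q)_w\}$, so this bracket vanishes. The change $Q\mapsto Q-q(k)$ also preserves (2). ∎

## 4. Adapted coordinates and proof of Theorem 2

Hydrodynamic changes preserve the form (1). This follows from the chain rule, since $\{k,k\}=0$ and both $\{k,U\}$ and $\{U,U\}$ are given by operators of degree 1.

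The Jacobi identity for $S,S,U$ says that the vector fields $\omega^\alpha=\omega^{\alpha i}\,\partial/\partial U^i$ commute. They are linearly independent. Straighten them simultaneously, with $k$ as a parameter. This gives local coordinates $(Q,N)$ in which $\omega^\alpha=\partial/\partial Q_\alpha$. For $N$ we may take any $s$ common first integrals that are independent as functions of $U$.

In these coordinates (2) holds and $\{S,N\}=0$. We call such coordinates *adapted*. All brackets of $S$ with the coordinate fields are now constant. By the Jacobi identity, $S$ therefore commutes with $\{Q,Q\}$, $\{Q,N\}$ and $\{N,N\}$. Since $\{S^\alpha(x),\cdot\}=\delta/\delta Q_\alpha(x)$, these three brackets do not depend on $Q$.

For $s=0$ this is the situation of Theorem 1, and Theorem 2 follows. ∎

## 5. Proof of Theorem 3

By (a), the given $N^l$ can be completed to adapted coordinates $(Q,N)$. We work on a box in $(k,Q,N)$. Changes $Q\mapsto Q-f(k,N)$ keep the coordinates adapted.

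Put $G=g^pD_p$. The $g^p$ are symmetric because the bracket is skew, and we may assume that $g^1$ is invertible. Then $\det(g^p\xi_p)$ is a nonzero polynomial in $\xi$. By the Fourier transform, *$G$ is injective on compactly supported functions*.

By (b), $\{Q_v,N_\phi\}$ vanishes for constant $\phi$. Hence

$$
\{Q_v,N_\phi\}=\int v^\alpha A^p_\alpha\cdot\phi_p\,dx,\qquad A^p_\alpha(k,N)\in\mathbb R^s .
$$

The change $Q\mapsto Q-f$ replaces $A^p_\alpha$ by $A^p_\alpha-g^p\,\partial f_\alpha/\partial N$.

**Step 1: make $\{Q,N\}$ independent of $N$.** Fix $\alpha$, and let $H^p$ be the Jacobian matrix $\partial A^p_\alpha/\partial N$. The Jacobi identity for $Q_v,N_\phi,N_\psi$ says that $\phi_p\cdot H^pg^r\psi_r$ is symmetric in $\phi,\psi$. That is,

$$
H^pg^r=g^p(H^r)^{\mathsf T}.
$$

Taking $r=1$ gives $H^p=g^pW$, where $W=(H^1)^{\mathsf T}(g^1)^{-1}$. Taking also $p=1$ gives $W=(g^1)^{-1}H^1=W^{\mathsf T}$.

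So $(g^1)^{-1}A^1_\alpha$ has the symmetric Jacobian $W$, and it equals $\partial f_\alpha/\partial N$ for some $f_\alpha(k,N)$. After the change $Q\mapsto Q-f$, every $A^p_\alpha$ depends on $k$ only.

**Step 2: make $\{Q,Q\}$ independent of $N$.** Let $R(v,w)=\delta\{Q_v,Q_w\}/\delta N$. The operator defining $\{Q,Q\}$ has degree 1, and $R$ is skew in $v,w$. Hence

$$
R(v,w)=\rho^p_{\alpha\beta}\,(v^\alpha w^\beta_p-w^\alpha v^\beta_p)+\kappa_{\alpha\beta}\,v^\alpha w^\beta,
$$

with $\mathbb R^s$-valued coefficients $\rho$ of degree 0 and $\kappa$ of degree 1.

The Jacobi identity for $Q_v,Q_w,N_\phi$ is

$$
\int R(v,w)\cdot G\phi\,dx=\int\big(v^\alpha\,\partial_wA^p_\alpha-w^\alpha\,\partial_vA^p_\alpha\big)\cdot\phi_p\,dx .
$$

Equivalently, we have the pointwise identity

$$
GR(v,w)=D_p\big(v^\alpha\,\partial_wA^p_\alpha-w^\alpha\,\partial_vA^p_\alpha\big).\tag{7}
$$

Taking $v=e_\alpha$ gives

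$$
GR(e_\alpha,w)=\partial_w(D_pA^p_\alpha).\tag{8}
$$

The right side of (8) is independent of $N$, and its variation along $z$ is symmetric in $z,w$. Take $z,w$ compactly supported. Since $G$ is injective and has constant coefficients, $R(e_\alpha,w)$ has the same two properties. Thus $\rho$ and $\kappa$ do not involve $N$, and

$$
\partial_zR(e_\alpha,w)=\frac{\partial\rho^p_{\alpha\beta}}{\partial k^\gamma_r}\,z^\gamma_rw^\beta_p+(\partial_z\kappa_{\alpha\beta})\,w^\beta
$$

is symmetric in $z,w$.

This expression contains no second derivatives of $w$, so it contains none of $z$. As $\kappa$ has degree 1, this forces $\kappa=0$. The remaining symmetry gives $\rho^p_{\alpha\beta}=\partial a_\alpha/\partial k^\beta_p$ for some $a_\alpha(k)\in\mathbb R^s$. Therefore

$$
R(v,w)=v^\alpha\,\partial_wa_\alpha-w^\alpha\,\partial_va_\alpha .
$$

Now replace $Q_\alpha$ by $Q_\alpha-a_\alpha(k)\cdot N$. The new $A^p_\alpha$ still depend only on $k$. By the Leibniz rule, $\{Q_v,Q_w\}$ changes by

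$$
-\int N\cdot\big(v^\alpha\,\partial_wa_\alpha-w^\alpha\,\partial_va_\alpha\big)\,dx\tag{9}
$$

plus terms built from $a$, $\{Q,N\}$ and $\{N,N\}$, none of which involves $N$. So $R=0$ in the new coordinates.

**Step 3: make $\{Q,N\}$ vanish.** Identities (7) and (8) now hold with $R=0$. By (8), the expression $D_pA^p_\alpha$ has zero variation. It has degree 1, so it is zero. The coefficient of $v^\alpha_pw^\beta_r$ in (7) gives

$$
\frac{\partial A^p_\alpha}{\partial k^\beta_r}=\frac{\partial A^r_\beta}{\partial k^\alpha_p}.
$$

Hence $A^p_\alpha=\partial h/\partial k^\alpha_p$ for some $h(k)\in\mathbb R^s$. By (3),

$$
\Big\{Q_v,\int\phi\cdot h\,dx\Big\}=-\int\phi\cdot A^p_\alpha\,v^\alpha_p\,dx=\int v^\alpha A^p_\alpha\cdot\phi_p\,dx=\{Q_v,N_\phi\}.
$$

So $\bar N=N-h(k)$ commutes with $Q$ and $S$, and $\{\bar N,\bar N\}=\{N,N\}$.

**Step 4.** By Step 2, $\{Q,Q\}$ depends only on $S$. Theorem 1 gives $q(k)$ such that $(S,Q-q)$ are canonical. The fields $Q-q$ still commute with $\bar N$. ∎

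**Remark (why Step 2 is needed).** Step 1 leaves $A^1_\alpha=0$. The arXiv text of [1] asserts at this point that the Jacobi identity already makes $\{Q,Q\}$ independent of $N$. This does not follow.

Take $m=d=2$, $s=1$ and $G=D_1$. Start from the normal form $(S,Q,\bar N)$ and put $N=\bar N+\det k$. Since $\det k$ is a null Lagrangian, (a)–(c) hold, with $A^p_\alpha=\partial\det k/\partial k^\alpha_p$. Step 1 replaces $Q$ by $(Q_1-NS^2_2,\ Q_2+NS^1_2)$. The new $A^1_\alpha$ vanish, but (9) gives

$$
R(v,w)=-D_2(v^1w^2-v^2w^1)\ne0 .
$$

The theorem itself is unaffected, as the proof above shows.

## Appendix. The averaged brackets of [1, Theorem 3.1] satisfy (a)–(c)

We recall the construction of [3]. One starts with a local Hamiltonian system and a complete Hamiltonian family of $m$-phase solutions $\Phi(\theta;k,U)$. In particular, the $\Phi_{\theta^\alpha}$ are linearly independent. Let $\langle\cdot\rangle$ denote the average over $\theta$. A *minimal set* consists of $m+s$ local functionals $I^i=\int P^i\,dx$ with these properties:

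- They commute with each other and with the Hamiltonian.
- The averages $U^i=\langle P^i\rangle$ are coordinates on the family at fixed $k$, modulo phase shifts.
- Their flows on the family are $\omega^{\alpha i}\Phi_{\theta^\alpha}$, with $\operatorname{rank}\omega=m$.
- On the family, the span of their variational derivatives contains those of all annihilators.

The averaged bracket has the form (1) with this $\omega$. The zeroth-order term of $K^{ij}$ is $D_p\langle F^{ijp}\rangle$, where $\{P^i(x),I^j\}=D_pF^{ijp}$. By [3], the averaged bracket is Poisson and does not depend on the choice of minimal set.

"Annihilators of the physical form" means that the original bracket has annihilators $C^l=\int c^l\,dx$, $l=1,\dots,s$, with local densities, whose variational derivatives form a basis of its kernel on the family. Put $N^l=\langle c^l\rangle$.

On the family we have $\delta C^l=\mu^l_i\,\delta I^i$, where $\mu(k,U)$ has rank $s$. Pairing this with $\partial\Phi/\partial U^i$ and averaging gives $\partial N^l/\partial U^i=\mu^l_i$. Applying the original Hamiltonian operator to it gives $\omega^{\alpha i}\mu^l_i=0$. So $\partial N/\partial U$ has rank $s$, its kernel is spanned by the $\omega^\alpha$, and (a) holds.

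Number the integrals so that $(\omega^{\alpha i})_{i\le m}$ is invertible. Then $(U^1,\dots,U^m,N)$ are local coordinates at fixed $k$, so $(I^1,\dots,I^m,C^1,\dots,C^s)$ is again a minimal set. Compute the averaged bracket with this set. Since $\{P(x),C^l\}=0$ for every density $P$, no bracket of a coordinate field with $N^l(y)$ has a zeroth-order term. This is (b).

In particular, $\{N(x),N(y)\}=g^pD_p\,\delta(x-y)$ for some matrices $g^p$. By definition, the annihilator part is "simple" and "non-degenerate" when these are constant and one is invertible. This is (c).

## References

1. A. Ya. Maltsev, *On the canonical forms of the multi-dimensional averaged Poisson brackets*, arXiv:1502.04468.
2. A. Ya. Maltsev, *The multi-dimensional Hamiltonian structures in the Whitham method*, arXiv:1211.5756.
3. A. Ya. Maltsev, *On the minimal set of conservation laws and the Hamiltonian structure of the Whitham equations*, arXiv:1403.3935.
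4. S. P. Novikov, *The Hamiltonian formalism and a many-valued analogue of Morse theory*, Russian Math. Surveys 37:5 (1982), 1–56.
5. P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993, Chapters 4 and 5.
6. R. Thompson and F. Valiquette, *On the cohomology of the invariant Euler–Lagrange complex*, Acta Appl. Math. 116 (2011), 199–226.
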